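# PRESCRIBING THE LOSS OF BOUNDARY CONDITIONS FOR THE DIFFUSIVE HAMILTON–JACOBI EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p>2$, viscosity solutions of $u_t-\Delta u=|\nabla u|^p$ may detach from their Dirichlet data. Porretta and Souplet showed that the set where this happens can approximate any open subset of the boundary. We prove that every open subset is attained exactly, by an initial datum which is Hölder continuous with exponent $(p-2)/(p-1)$. This exponent is optimal: in some $C^{2+\alpha}$ domains, certain open sets are not attained by any datum with a larger exponent, and in particular by any $C^1$ datum. For smooth domains and smooth data, we prescribe the whole space-time region of loss, up to a time dilation and an arbitrarily small Lipschitz deformation fixing finitely many given points. In smooth planar domains, every open subset of the boundary with finitely many components is attained exactly by a smooth datum.

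**Keywords:** Diffusive Hamilton–Jacobi equation, viscosity solution, gradient blow-up, loss of boundary conditions, free boundary.

## 1. Introduction

Let $p>2$ and let $\Omega\subset\mathbb R^n$ be a bounded domain of class $C^{2+\alpha}$ for some $\alpha\in(0,1)$. This paper concerns the problem

$$
\begin{cases}u_t-\Delta u=|\nabla u|^p,&x\in\Omega,\ t>0,\\ u=0,&x\in\partial\Omega,\ t>0,\\ u(x,0)=u_0(x),&x\in\Omega,\end{cases}\tag{1.1}
$$

with data in one of the classes

$$X_0=\{v\in C(\overline\Omega);\ v\ge0,\ v=0\text{ on }\partial\Omega\},\qquad X=X_0\cap C^1(\overline\Omega).$$

By a theorem of Barles and Da Lio [2], each $u_0\in X_0$ generates a unique global viscosity solution $u\in C(\overline\Omega\times[0,\infty))$, the Dirichlet condition being taken in the generalized sense. When $u_0\in X$, this solution is classical until its gradient blows up. This can only happen on $\partial\Omega$ [16], and the solution is classical again for large times [13]. In between, $u$ may be positive on part of the boundary. The **loss of boundary conditions set**

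$$\mathcal L(u_0)=\{y\in\partial\Omega;\ u(y,t)>0\text{ for some }t>0\}$$

is relatively open in $\partial\Omega$.

Porretta and Souplet [11, Theorem 5] proved an approximate converse. Given a relatively open $\omega\subset\partial\Omega$ and $\varepsilon>0$, there is $u_0\in X$ such that $\mathcal L(u_0)$ contains $\omega$ and lies in its $\varepsilon$-neighborhood. They also found solutions which blow up and never lose the boundary conditions. Loss of boundary conditions for fully nonlinear equations was obtained by Quaas and Rodríguez [14].

Filippucci, Pucci and Souplet [3] later showed that blow-up without loss is a threshold behavior in every dimension. Mizoguchi and Souplet [7] constructed, in any domain, solutions with at least $m$ successive losses and recoveries, possibly preceded by one blow-up without loss. In the one-dimensional and radial cases they realized every admissible finite sequence of behaviors, by zero number arguments. Those arguments are not available in general domains, where the approximate statement of [11] seems to be the best known result on the shape of $\mathcal L(u_0)$.

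We ask here which sets are **exactly** of the form $\mathcal L(u_0)$, and how far the place and the time of the loss can be prescribed together.

Throughout, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and

$$\beta=\frac{p-2}{p-1}.$$

## 2. Main results

The first result characterizes the loss of boundary conditions sets for data in $X_0$: they are precisely the relatively open subsets of $\partial\Omega$.

**Theorem 1.** *Let $p>2$ and let $\omega$ be any relatively open subset of $\partial\Omega$. There exists $u_0\in X_0\cap C^\beta(\overline\Omega)\cap C^\infty(\Omega)$ such that*
$$\mathcal L(u_0)=\omega .$$
*Moreover, the support of $u_0$ meets $\partial\Omega$ only at points of the relative boundary of $\omega$.*

The exponent $\beta$ cannot be increased. In particular, for data in $X$, the $\varepsilon$ in [11, Theorem 5] cannot in general be removed.

**Theorem 2.** *Let $p>2$, $n\ge2$ and $0<\alpha<1/(p-1)$. There is a bounded $C^{2+\alpha}$ domain $\Omega$, with $0\in\partial\Omega$, having the following property. Let $\omega\subset\partial\Omega$ be relatively open, with $0\in\overline\omega$, and of surface density zero at $0$. Then $\mathcal L(u_0)\ne\omega$ for every $u_0\in X_0$ such that $u_0=o(\delta^\beta)$ as $\delta\to0$.*

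The remaining results are positive results for data in $X$. Let $M=\partial\Omega\times(0,\infty)$. A point of $M$ is called **regular** if it has a neighborhood in which $\nabla u$ is bounded and $u$ vanishes on $M$. For a time unit $\tau>0$, set

$$\Lambda_\tau(u_0)=\{(y,s)\in M;\ u(y,\tau s)>0\},\qquad \Sigma_\tau(u_0)=\{(y,s)\in M;\ (y,\tau s)\text{ is not regular}\}.$$

Then $\overline{\Lambda_\tau(u_0)}\subset\Sigma_\tau(u_0)$, and $\mathcal L(u_0)$ is the projection of $\Lambda_\tau(u_0)$ on $\partial\Omega$.

**Theorem 3.** *Let $p>2$, let $K\subset M$ be compact and nonempty, and let $\eta>0$. The following hold for every sufficiently small $\tau>0$.*

*(i) There exists $u_0\in X$ such that $K\subset\Lambda_\tau(u_0)$ and $\Sigma_\tau(u_0)$ lies in the $\eta$-neighborhood of $K$.*

*(ii) There exists $u_0\in X$ such that $\mathcal L(u_0)=\emptyset$ and the Hausdorff distance between $\Sigma_\tau(u_0)$ and $K$ is at most $\eta$.*

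Assertion (i) contains [11, Theorem 5], with $K=\overline\omega\times\{1\}$, and [7, Theorem 1.1], with $K=\partial\Omega\times\{1,\dots,m\}$. Assertion (ii) gives, in any domain, solutions with arbitrarily many successive blow-ups and no loss at all.

For smooth domains we can determine the topology of these sets and make their boundaries pass through given points. An **$\eta$-deformation** of $M$, or of $\partial\Omega$, is a homeomorphism $\Phi$ of that set onto itself such that the supremum norm and the Lipschitz constant of $\Phi-\mathrm{id}$ are at most $\eta$. An open subset of $M$ or of $\partial\Omega$ is called **smooth** if it is the interior of a compact $C^\infty$ submanifold of full dimension, with possibly empty boundary.

**Theorem 4.** *Let $p>2$ and let $\partial\Omega$ be of class $C^\infty$. Let $G\subset M$ be a smooth open set, $E\subset M$ a finite set and $\eta>0$. For every sufficiently small $\tau>0$, there exist $u_0\in X\cap C^\infty(\overline\Omega)$ and an $\eta$-deformation $\Phi$ of $M$, fixing each point of $E$, such that*
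$$\Lambda_\tau(u_0)=\Phi(G),\qquad \Sigma_\tau(u_0)=\Phi(\overline G).$$

For $n=1$ one can take $E=\partial G$. All the times of loss and recovery, at both endpoints, are then prescribed exactly up to the common factor $\tau$.

The last theorem is the corresponding statement for $\mathcal L(u_0)$. It gives exact prescription by smooth data for two classes of sets.

**Theorem 5.** *Let $p>2$, $n\geq2$ and let $\partial\Omega$ be of class $C^\infty$.*

*(i) Let $\omega_1,\dots,\omega_l\subset\partial\Omega$ be smooth open sets, $E\subset\partial\Omega$ a finite set and $\eta>0$. There exist $u_0\in X\cap C^\infty(\overline\Omega)$ and $\eta$-deformations $\Phi_i$ of $\partial\Omega$, fixing each point of $E$, such that $\mathcal L(u_0)=\bigcup_i\Phi_i(\omega_i)$.*

*(ii) Let $\omega\subset\partial\Omega$ be relatively open. Assume either that $n=2$ and $\omega$ has finitely many components, or that $\partial\Omega\setminus\omega$ is finite. Then $\mathcal L(u_0)=\omega$ for some $u_0\in X\cap C^\infty(\overline\Omega)$.*

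**Remark 2.1.** The obstruction in Theorem 2 comes from oscillations of the curvature of $\partial\Omega$. We do not know whether every open set is attained by a datum in $X$ when $\partial\Omega$ is of class $C^\infty$.

**Remark 2.2.** Theorems 2–5 rest on linearization around the one-dimensional singular steady state, which produces a Bessel operator. This linearization was used by Mizoguchi and Souplet [8] to classify one-dimensional rates. Here the boundary trace of the linearized solution decides whether the boundary conditions are lost.

We also borrow the following devices.

- The rescaled bump in Section 4 comes from [5, 11].
- The choice of scales in Section 5 is standard in regularity theory; see e.g. [15].
- Step 5 in Section 7 is modeled on Caffarelli's directional monotonicity argument for the obstacle problem; see [10].
- Topological selection of parameters was used by Merle [6] to place blow-up points.

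For blow-up and recovery rates see [1, 8, 12], and for boundary asymptotics in the stationary state constraint problem see [9].

## 3. Preliminaries

We write $Q=\Omega\times(0,\infty)$, and $\nu=\nabla\delta$ for the inward normal near $\partial\Omega$. Set

$$k=\frac p{p-1}=2-\beta,\qquad U(z)=\frac{(p-1)^\beta}{p-2}\,z^\beta .$$

Then $U''=-(U')^p$ and $p(U')^{p-1}=k/z$. We shall often use the inequality

$$\big||\xi+h|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot h\big|\le C\big(|\xi|^{p-2}|h|^2+|h|^p\big).\tag{3.1}$$

We first recall known facts; see [2], [11, Section 3] and [7, Section 2]. The solution map of (1.1) on $X_0$ is order preserving and nonexpansive in $L^\infty$.

Let $u_0\in X$. Then $u\in C^{2,1}(Q)$ solves the equation pointwise. In $Q$, it is the increasing limit of the global classical solutions $u_j$ of (1.1) with $|\xi|^p$ replaced by

$$F_j(\xi)=\begin{cases}|\xi|^p,&|\xi|\le j,\\ j^p+\frac p2j^{p-2}(|\xi|^2-j^2),&|\xi|\ge j.\end{cases}$$

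The truncations in [11] are $\min(|\xi|^p,j^{p-2}|\xi|^2)$. Ours is convex and locally $C^{1,1}$, and it lies between two of those, so the limit is the same. For $t\ge t_0>0$ and large $j$,

$$|u_t|+|\partial_tu_j|\le C(t_0),\qquad|\nabla u|\le C(t_0)\,\delta^{\beta-1}.\tag{3.2}$$

In particular $u(\cdot,t)$ is bounded in $C^\beta(\overline\Omega)$ for $t\geq t_0$. We also need the following three results.

**(A) Comparison** [7, Proposition 2.2]. Let $\Omega'\subset\Omega$ be open, let $D=\Omega'\times(t_1,t_2)$, and let $\overline u\in C^{2,1}(D)\cap C(\overline D)$ be a supersolution. Assume that $\overline u\ge0$ where $x\in\partial\Omega$, and that $\overline u\ge u$ on the rest of the parabolic boundary. Then $u\le\overline u$ in $\overline D$. This follows by comparing with $u_j$, and it extends to $u_0\in X_0$ by uniform approximation from below.

**(B) Smoothing** [7, Proposition 2.3]. If $u_0\in X_0$ and $u_0\le C\delta$, then for some $t_1>0$ we have $u\in C^{2,1}(\overline\Omega\times(0,t_1])$ and $u=0$ on $\partial\Omega\times(0,t_1]$.

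**(C) Liouville theorem** [3, Theorem 1.1]. Let $v$ be a classical solution of $-\Delta v=|\nabla v|^p$ in $\{x_n>0\}$, continuous up to $\{x_n=0\}$ and vanishing there. Then $v\equiv0$ or $v=U(x_n+a)-U(a)$ for some $a\ge0$.

Next we modify the distance function. Fix $r_1>0$ such that $\delta$ is $C^2$ on $\{\delta\le4r_1\}$, with $|\Delta\delta|\le K_0$ there. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[r_1,\infty)$. Define $\phi$ by $\phi(0)=0$ and $\phi'(r)=e^{-K_0r}\chi_0(r)$. For $0\le\sigma\le r_1$, put $d_\sigma=\phi(\delta-\sigma)$ on $\{\delta\ge\sigma\}$, and let $d=d_0$. Since $\phi''\le-K_0\phi'$,

$$-C\le\Delta d_\sigma\le0,\qquad0\le1-|\nabla d_\sigma|\le Cd_\sigma,\qquad c\delta\le d\le\delta.\tag{3.3}$$

Consequently,

$$-\Delta\big(U(d+a)\big)\ge\big|\nabla\big(U(d+a)\big)\big|^p\quad\text{in }\Omega,\text{ for all }a\ge0.\tag{3.4}$$

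The first part of the next lemma is a nondegeneracy property of the kind used in [3, 5]. The second is a local form of [3, Theorem 1.2].

**Lemma 3.1.** *Let $P_0\in M$.*

*(i) Let $u_0\in X_0$ and assume that $u\le\mu U(\delta)$ near $P_0$ for some $\mu\in(0,1)$. Then, in a fixed neighborhood of $P_0$, every solution $\tilde u$ whose datum is close enough to $u_0$ in $L^\infty$ satisfies $\tilde u\le C\delta$. If $u_0\in X$, then $P_0$ is regular.*

*(ii) If $u_0\in X$ and $u=0$ on $M$ near $P_0$, then $\limsup_{(x,t)\to P_0}u/U(\delta)\le1$.*

*Proof.* (i) Let the hypothesis hold in the closure of a small cylinder $\mathcal C$ centered at $P_0$. Take $\chi\in C_c^\infty(\mathcal C)$ with $0\le\chi\le1$ and $\chi=1$ near $P_0$. For $\mu<\mu'<1$ and $0<a\le r$, set $\overline u=\mu'[U(\delta+a)-U(a)\chi]\ge0$. Writing $U'=U'(\delta+a)$, we have

$$\overline u_t-\Delta\overline u-|\nabla\overline u|^p\ge(\mu'-\mu'^p)(U')^p-C\big(1+(U')^{p-1}\big)\ge0$$

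in $\mathcal C\cap\{0<\delta<r\}$, if $r$ is small.

Choose $a$ with $U(a)<(\mu'-\mu)U(r)$. Then $\overline u-u$ has a positive lower bound on the parts of the boundary where $\delta=r$ or $\chi=0$. So does $\overline u-\tilde u$, and (A) gives $\tilde u\le\overline u$. Where $\chi=1$ we have $\overline u\le C\delta$.

Now let $u_0\in X$, take $(x,t)\in Q$ near $P_0$, and put $r=\delta(x)$. On $B_{1/2}\times(-1,0]$, the function $r^{-\beta}u(x+r\,\cdot,t+r^2\,\cdot)$ is $O(r^{1-\beta})$. By (3.2), it solves a linear heat equation with bounded drift. Its gradient at the origin is therefore $O(r^{1-\beta})$, that is, $|\nabla u(x,t)|\le C$.

(ii) Let $(x_i,t_i)\to P_0$, let $r_i=\delta(x_i)$, and let $y_i$ be the projection of $x_i$ on $\partial\Omega$. By (3.2), the functions $v_i=r_i^{-\beta}u(y_i+r_i\,\cdot,t_i)$ are uniformly Hölder continuous, have locally bounded gradients in the interior, and satisfy $|\Delta v_i+|\nabla v_i|^p|\le Cr_i^k$. By elliptic estimates, a subsequence converges, up to a rotation, to a solution as in (C). All such solutions lie below $U(x_n)$. ∎

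## 4. Proof of Theorem 1

We begin with a barrier which preserves the boundary condition at one point. Let $-\Delta e=1$ in $\Omega$, with $e=0$ on $\partial\Omega$. By the Hopf lemma, $|\nabla e|^2+e$ has a positive lower bound.

For $b\in\partial\Omega$, put $m=e+\theta_0|x-b|$. Since $e\le C|x-b|$, we have, for small $\theta_0>0$ independent of $b$,

$$-\Delta m^\beta\ge\beta m^{\beta-2}\big[(1-\beta)|\nabla e|^2+e-C\theta_0\big]\ge c\,m^{\beta-2}.$$

Also $|\nabla m^\beta|^p\le Cm^{\beta-2}$, because $p(\beta-1)=\beta-2$. A small multiple of $m^\beta$ is thus a supersolution vanishing at $b$. By (A), there is $c_*>0$, independent of $b$, such that

$$u_0\le c_*|x-b|^\beta\ \text{ in }\Omega\quad\Longrightarrow\quad b\notin\mathcal L(u_0).\tag{4.1}$$

Let $K=\partial\Omega\setminus\omega$ and $\ell(x)=\operatorname{dist}(x,K)$, with $\ell\equiv1$ if $K=\emptyset$. Take regularized distances $\tilde\ell,\tilde\delta\in C^\infty(\Omega)$ [17, Chapter VI]. They have bounded gradients and satisfy $\ell/A\le\tilde\ell\le\ell$ and $\delta/A\le\tilde\delta\le\delta$ for some $A\ge1$. Let $\chi\in C_c^\infty(0,\infty)$, with $0\le\chi\le1$ and $\chi=1$ on $[1/(4A),4A]$. For small $\theta>0$, define

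$$u_0=c_*\,\tilde\ell^{\,\beta}\,\chi\Big(\frac{\tilde\delta}{\theta\tilde\ell}\Big).$$

On the support of $u_0$, the functions $\ell$ and $\delta$ are comparable. Hence $u_0\le C\delta^\beta$ and $|\nabla u_0|\le C\delta^{\beta-1}$, so that $u_0\in X_0\cap C^\beta(\overline\Omega)$.

The argument of $\chi$ tends to $0$ at each point of $\omega$. It is at least $1/(A\theta)$ near each relative interior point of $K$. This proves the assertion on the support. By (4.1), $\mathcal L(u_0)\subset\omega$.

For the converse inclusion, recall from [11, Section 5] that there is a $C^1$ datum $V_0\geq0$, supported in $B_{1/2}$, whose solution $V$ in the unit ball is positive on all of $\partial B_1$ at some time $t_0$.

Let $y\in\omega$, $\rho=\theta\ell(y)$ and $x_1=y+\rho\nu(y)$. If $\theta$ is small, independently of $y$, then $B_\rho(x_1)\subset\Omega$. In $B_{\rho/2}(x_1)$ we then have $\rho/2\le\delta\le3\rho/2$ and $\ell(y)/2\le\ell\le2\ell(y)$. So the factor $\chi$ equals $1$ there, and for small $\theta$,

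$$u_0\ge c_*\big(\ell(y)/2A\big)^\beta\ge\rho^\beta\|V_0\|_\infty\quad\text{in }B_{\rho/2}(x_1).$$

Comparison with the truncated problems in $B_\rho(x_1)$ gives $u\ge\rho^\beta V((x-x_1)/\rho,t/\rho^2)$ in this ball. Hence $u(y,\rho^2t_0)>0$. ∎

## 5. Proof of Theorem 2

In this section $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$ and $H=\{z>0\}$. We need a linear Liouville property.

**Lemma 5.1.** *Let $\Delta v+\frac kzv_z=0$ in $H$, and assume $|v|\le C(1+|x|)^\gamma$ with $0<\gamma<2$. Then $v$ is an affine function of $y$ alone.*

*Proof.* The function $z^{1-k}$ is a positive solution which tends to $+\infty$ as $z\to0$. For bounded functions, the maximum principle therefore holds with no condition on $\{z=0\}$.

Let $m$ be the supremum of $|v|$ on $\{|y|<R,\ 0<z<2R\}$. In the half $\{y_1>0\}$ of this set, the odd part of $v$ in $y_1$ is dominated in absolute value by the supersolution

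$$mR^{-2}\big[|y|^2+R^{-1}(z-R)_+^3+C_ny_1(R-y_1)\big];$$

compare [4, Section 3.4]. Hence $|v_{y_1}(0,z)|\le C_nm/R$ for $z\le R$.

We use translations and rotations in $y$, and apply this estimate twice. This gives $|D_y^2v|\le CR^{\gamma-2}$ in $H\cap B_R$ for $R\geq1$. So $v=A_0(z)+A_1(z)\cdot y$. The coefficients solve $A''+kA'/z=0$ and are bounded near $0$, hence constant. ∎

**Step 1. The domain.** Let $\ell_i=1/i!$ and

$$\varphi(y_1)=\sum_{i\ge1}\ell_i^{2+\alpha}\big(\sin(y_1/\ell_i)-y_1/\ell_i\big).$$

This lacunary series is of class $C^{2+\alpha}$, with $\varphi(0)=\varphi'(0)=\varphi''(0)=0$. Moreover,

$$|\ell_i^{-\alpha}\varphi''(\ell_iy_1)+\sin y_1|\le|y_1|\sum_{l<i}(\ell_i/\ell_l)^{1-\alpha}+\sum_{l>i}(\ell_l/\ell_i)^\alpha\to0 .$$

Let $\Omega$ be any bounded $C^{2+\alpha}$ domain which coincides with $\{z>\varphi(y_1)\}$ near $0$. Put $\Omega_r=r^{-1}\Omega$ and $\delta_r(x)=\delta(rx)/r$.

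Near $0$ we have $\Delta\delta=-\varkappa/(1-\varkappa\delta)$, where $\varkappa=\varphi''(1+\varphi'^2)^{-3/2}$ is evaluated at the nearest boundary point. Thus, on bounded sets and as $r\to0$,

$$\nabla\delta_r\to e_n,\qquad\Delta\delta_r=O(r^{1+\alpha}),\qquad r^{-1-\alpha}\Delta\delta_r\to\sin y_1\ \text{ along }r=\ell_i.\tag{5.1}$$

**Step 2. Reductions.** Suppose that $\mathcal L(u_0)=\omega$, with $\omega$ and $u_0$ as in the statement. For some $r>0$ we have $u_0\le\frac14U(d)$ in $\{\delta\le r\}$. By continuity, (3.4) and (A), it follows that $u\le\frac12U(d)$ there for small times.

Lemma 3.1(i) and (B) then give a time at which $u$ belongs to $X$, and before which no loss has occurred. We may therefore assume $u_0\in X$.

The solution is now classical for small and for large times. Since $0\in\overline\omega$, there is $t_0>0$ such that

$$(0,t_0)\in\overline{\Lambda_1(u_0)}.\tag{5.2}$$

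Let $u_r(x)=r^{-\beta}u(rx,t_0)$. By (3.2), these functions are uniformly Hölder continuous, and

$$|\nabla u_r|\le C\delta_r^{\beta-1},\qquad\big|\Delta u_r+|\nabla u_r|^p\big|\le Cr^k.\tag{5.3}$$

Note that $k>1+\alpha$. Since $\omega$ has density zero at $0$,

$$\text{each point of }\partial H\text{ is a limit, as }r\to0,\text{ of points of }\partial\Omega_r\text{ at which }u_r=0.\tag{5.4}$$

**Step 3. Barriers in thin layers.** Fix $y_0\in\mathbb R^{n-1}$ and $R,A>0$. Put

$$D_R=\{x\in\Omega_r;\ |y-y_0|<R,\ |z|<1,\ \delta_r<z_0\},\qquad v=\frac{u_r-U(\delta_r)}\varepsilon .$$

We call $\overline{D_R}\cap\{\delta_r=z_0\}$ the top of $D_R$. We claim that for each small $z_0\in(0,1/2)$ there is $\varepsilon_1>0$ such that the following hold whenever $r^{1+\alpha}\le\varepsilon\le\varepsilon_1$ and $|c|\le A$.

(a) If $v\ge-A$ in $D_R$ and $v\ge c$ on the top, then $v\ge c-2z_0$ in $D_{R/2}$.

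(b) If $v\le A$ in $D_R$ and $v\le c$ on the top, then $v\le(c+2z_0)_+$ in $D_{R/2}$. If in addition $y_0=0$, then $c+2z_0\ge0$.

To prove this, let $\psi(y)\ge0$ be smooth, with $\psi=0$ for $|y-y_0|\le R/2$ and $\psi=1$ for $|y-y_0|=R$. Put $\zeta=\delta_r+a$ and

$$W^\pm=U(\zeta)+\varepsilon\big[c\pm(2z_0-\delta_r+2A\psi)\big].$$

Take $z_0$ small and then $\varepsilon_1$ small. By (3.1) and (5.1), wherever $0<\zeta\le2z_0$,

$$\pm\big(-\Delta W^\pm-|\nabla W^\pm|^p\big)\ge\varepsilon\Big[\frac{k-o(1)}\zeta-CU'(\zeta)-C\Big]\ge\varepsilon>Cr^k,$$

where $o(1)\to0$ as $\varepsilon\to0$.

For (a), take $a=-\sigma<0$ and work in $D_R\cap\{\delta_r>\sigma\}$. The function $W^--u_r$ is negative on the top and on the side. It has no interior maximum, by (5.3). It has no maximum on $\{\delta_r=\sigma\}$ away from the side, because its inward derivative there is $+\infty$. Hence $W^-\le u_r$, and we let $\sigma\to0$.

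For (b), choose $a\ge0$ with $U(a)=\varepsilon\max(0,-c-2z_0)$. Then $W^+\ge0$ on $\partial\Omega_r$, and $W^+\ge u_r+\varepsilon z_0$ on the top and on the side. The rescaled functions $u_j(\cdot,t_0)$ vanish on $\partial\Omega_r$. By (3.2), they satisfy $-\Delta w\le|\nabla w|^p+Cr^k$. They therefore lie below $W^+$, and so does $u_r$. Since $U(\zeta)\le U(\delta_r)+U(a)$, the first assertion of (b) follows.

Thanks to the margin $\varepsilon z_0$, the same comparison applies at all times close to $t_0$. If $y_0=0$ and $c+2z_0<0$, then $W^+$ vanishes on $\partial\Omega_r$ near $0$. This contradicts (5.2), and the claim is proved.

**Step 4. Closeness to the singular profile.** We show that

$$m(r):=\sup_{\Omega\cap B_r}|u(\cdot,t_0)-U(\delta)|=o(r^\beta).\tag{5.5}$$

By (5.3) and (5.4), every sequence $r\to0$ has a subsequence along which $u_r$ converges to a solution $u_\infty(z)$ as in (C). The convergence is uniform on bounded sets, up to the boundary.

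If $u_\infty\ne U$, then $u_\infty<U$ for $z>0$. Apply (b) with $y_0=0$, $R=A=1$, $c=-1$ and a fixed small $\varepsilon<U(z_0)-u_\infty(z_0)$. Its hypotheses hold for small $r$ in the subsequence. We obtain $2z_0\ge1$, which is false. This proves (5.5).

**Step 5. Linearization.** Let $\gamma=\beta+1+\alpha<2$. We choose $r_i\to0$ and $\varepsilon_i\to0$, with $\varepsilon_i\ge r_i^{1+\alpha}$, as follows.

*Case 1: $r^{-\gamma}m(r)$ is bounded.* Take $r_i=\ell_i$ and $\varepsilon_i=r_i^{1+\alpha}$, and put $\vartheta=1$.

*Case 2: $r^{-\gamma}m(r)$ is unbounded.* Take $r_i\ge1/i$ with $r_i^{-\gamma}m(r_i)\ge\frac12\sup_{r\ge1/i}r^{-\gamma}m(r)$. Put $\varepsilon_i=r_i^{-\beta}m(r_i)$ and $\vartheta=0$. Then $r_i\to0$ and $r_i^{1+\alpha}/\varepsilon_i\to0$, while $\varepsilon_i\to0$ by (5.5).

In both cases, the functions $v_i=(u_{r_i}-U(\delta_{r_i}))/\varepsilon_i$ satisfy $|v_i|\le C(1+|x|)^\gamma$. In Case 2, moreover, $\sup_{B_1\cap\Omega_{r_i}}|v_i|=1$.

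By (5.3), on compact subsets of $H$,

$$\Delta v_i+b_i\cdot\nabla v_i=-\varepsilon_i^{-1}U'(\delta_{r_i})\Delta\delta_{r_i}+o(1),$$

where $b_i$ is the mean of $p|\xi|^{p-2}\xi$ over the segment from $\nabla(U(\delta_{r_i}))$ to $\nabla u_{r_i}$. The $b_i$ are locally bounded, so $v_i$ is bounded in $W^{2,q}_{\rm loc}(H)$ for all finite $q$. It follows that $b_i\to ke_n/z$. A subsequence of $v_i$ thus converges in $C^1_{\rm loc}(H)$ to a solution of

$$\Delta v+\frac kzv_z=-\vartheta\,U'(z)\sin y_1 .$$

To find a particular solution, use the kernel $\mathcal K(z,s)=s^{-(k+1)/2}e^{-z^2/4s}$. It solves $\mathcal K_s=\mathcal K_{zz}+k\mathcal K_z/z$, and $U'=c_1\int_0^\infty\mathcal K\,ds$ for some $c_1>0$. Hence

$$h(z)=c_1\int_0^\infty(1-e^{-s})\,\mathcal K(z,s)\,ds$$

solves $h''+kh'/z-h=-U'$. Since $1<k<3$, the function $h$ is bounded and continuous on $[0,\infty)$, with $h(0)>0$. Lemma 5.1 gives

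$$v=\vartheta\,h(z)\sin y_1+A_0+A_1\cdot y .$$

In particular, $v$ is continuous on $\overline H$. We apply Step 3 with $R$ and $z_0$ arbitrarily small and $c$ arbitrarily close to $v(y_0,0)$. This yields $v(0)\ge0$ and

$$v(y_0,0)\le\liminf v_i(x_i)\le\limsup v_i(x_i)\le v(y_0,0)_+\tag{5.6}$$

whenever $x_i\in\overline{\Omega_{r_i}}$ and $x_i\to(y_0,0)$.

By (5.4) and (5.6), $v\le0$ on $\partial H$. So $A_0=0$. Then $v(\cdot,0)$ is odd and nonpositive, and it must vanish identically.

In Case 1 this is impossible, since $h(0)>0$. In Case 2 it gives $v\equiv0$. Then (5.6) shows that $v_i\to0$ uniformly in $B_1\cap\Omega_{r_i}$, which contradicts the normalization. ∎

## 6. Proof of Theorem 3

The construction in this section is also used for Theorems 4 and 5. For $\rho>0$, we set

$$\tau=\rho^2,\qquad\varepsilon=U(\rho),\qquad w(x,s)=\rho^{-\beta}u(x,\rho^2s).$$

The equation becomes

$$\mathcal Pw:=w_s-\rho^2\Delta w-|\rho\nabla w|^p=0.$$

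From now on, $o(1)$ refers to $\rho\to0$. Note that $\rho=o(\varepsilon)$. Unless stated otherwise, $z=d(x)/\rho$.

**Step 1. The initial data.** Let $I=[-1,1]^N$ with $N\ge0$. We call **admissible** a finite sum

$$g(x,s,\lambda)=\sum_{m\ge0}g_m(x,\lambda)e^{-ms},$$

with $g_m$ smooth in $x\in\mathbb R^n$ and affine in $\lambda\in I$, such that $g(x,0,\lambda)=-1$ and $g_0\le-3/4$ on $\overline\Omega\times I$.

Let $g^*$ be smooth on $\mathbb R^n\times[0,\infty)\times I$, affine in $\lambda$, and equal to $-1$ for $s$ outside a compact subset of $(0,\infty)$. Then

$$g^*\text{ is a limit of admissible functions in }C^1(\overline\Omega\times[0,\infty)\times I).\tag{6.1}$$

Indeed, the coefficients of $g^*$ in $\lambda$ are smooth functions of $(x,e^{-s})\in\mathbb R^n\times[0,1]$. We approximate them in $C^1$ by polynomials and subtract the small error at $s=0$.

Fix an admissible $g$. We usually omit $\lambda$, and all estimates are uniform in $\lambda\in I$. Let

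$$J(z)=c\int_{-1}^1\cos(z\theta)(1-\theta^2)^{k/2-1}\,d\theta,\qquad J(0)=1.$$

Integration by parts gives $J''+kJ'/z+J=0$. All derivatives of $J$ are bounded and tend to $0$ at infinity. Therefore

$$v(z,x,s)=\sum_mg_m(x)e^{-ms}J(\sqrt m\,z)$$

is bounded with all its derivatives, and $v(0,x,s)=g(x,s)$. Moreover,

$$v_s=v_{zz}+\frac kzv_z,\qquad|v_z|\le C\min(z,1),\qquad v_{zz}\to0\text{ uniformly as }z\to\infty.\tag{6.2}$$

The derivatives of $v$ in $(x,s,\lambda)$ also satisfy (6.2). Fix any $S$ so large that $v\le-2/3$ for $s\ge S$.

We take $u_0=\rho^\beta w_0$, where

$$w_0(x)=U(z+\rho)+\varepsilon v(z,x,0).\tag{6.3}$$

This function vanishes on $\partial\Omega$, and $w_0\ge(U'(2)-C\varepsilon)\min(z,1)$. So $u_0\in X$ for small $\rho$. If $\partial\Omega$ is of class $C^\infty$, then $u_0\in C^\infty(\overline\Omega)$.

**Proposition 6.1.** *Let $0<\theta\le1/8$. For all small $\rho$, all $\lambda\in I$ and all $(y,s)\in M$,*
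$$g(y,s)>\theta\ \Longrightarrow\ (y,s)\in\Lambda_\tau(u_0),\qquad g(y,s)<-2\theta\ \Longrightarrow\ (y,s)\notin\Sigma_\tau(u_0).$$

The proof occupies Steps 2–4.

**Step 2. Computation of the residual.** In this step, $z=d_\sigma/\rho$ with $0\le\sigma\le r_1$. Let $B(x,s)$ be either identically zero, or smooth and positive on $\overline\Omega\times[0,S]$. Put $\zeta=z+\rho B^{1/\beta}$. Let $V(z,x,s)$ be bounded with its derivatives, with $V_{zz}\to0$ uniformly as $z\to\infty$. We claim that

$$\mathcal P\big(U(\zeta)+\varepsilon V\big)=\varepsilon\Big(V_s-V_{zz}-\frac k\zeta V_z\Big)+o(\varepsilon)\Big(1+\frac1\zeta\Big),\tag{6.4}$$

uniformly in $\{\delta>\sigma\}\times[0,S]$ and in $\sigma$.

Put $e=\rho\nabla\zeta$. Then $e=\nabla d_\sigma+O(\rho^2B^{1/\beta})$, so (3.3) gives $\big||e|-1\big|\le C\min(1,\rho\zeta)$. Also $\zeta_s$ and $\rho^2\Delta\zeta$ are $O(\rho)$. Hence

$$\mathcal P(U(\zeta))=U'(\zeta)(\zeta_s-\rho^2\Delta\zeta)+U'(\zeta)^p(|e|^2-|e|^p)=O(\rho U'(\zeta)).\tag{6.5}$$

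For the composite function $V(z(x),x,s)$, we have

$$\rho\nabla V=V_ze+O(\rho),\qquad\rho^2\Delta V=V_{zz}|\nabla d_\sigma|^2+O(\rho)=V_{zz}+o(1).$$

By (3.1),

$$|U'e+\varepsilon\rho\nabla V|^p=(U')^p|e|^p+\frac{k\varepsilon}\zeta\big(|e|^pV_z+O(\rho)\big)+O(\varepsilon^2)\big(1+(U')^{p-2}\big).$$

Since $(|e|^p-1)/\zeta=O(\rho)$ and $U'+(U')^{p-2}\le C(1+1/\zeta)$, we obtain (6.4).

For $V=v$, the main bracket in (6.4) equals $kv_z(1/z-1/\zeta)=O(\rho/\zeta)$. Now set

$$q(z,s)=c_\theta(1+e^{-z}+3s),\qquad c_\theta=\frac\theta{2+3S},$$

so that $c_\theta\le q\le\theta$ for $s\le S$. For $V=q$, the bracket is at least $c_\theta(2+(1-z)/\zeta)\ge c_\theta(1+1/\zeta)$. Consequently, for small $\rho$,

$$\pm\mathcal P\big(U(\zeta)+\varepsilon(v\pm q)\big)>0.\tag{6.6}$$

**Step 3. Lower bound.** Take $B=0$ and $\underline W=U(z)+\varepsilon(v-q)$, with $z=d_\sigma/\rho$. For fixed $\rho$ and small $\sigma>0$, we have $\underline W<w_0$ at $s=0$.

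Consider the maximum of $\underline W-w$ on $\{\delta\ge\sigma\}\times[0,S]$. By (6.6), it is not attained at a point with $\delta>\sigma$ and $s>0$. Nor is it attained where $\delta=\sigma$ and $s>0$, since the inward derivative there is $+\infty$. Hence $\underline W\le w$.

Letting $\sigma\to0$ and using the continuity of $w$, we get $w\ge\varepsilon(g-\theta)$ on $\partial\Omega\times[0,S]$. This proves the first implication.

**Step 4. Upper bound.** We return to $z=d/\rho$. Given $A\ge2$ and a bound for $B_2$, we have for small $\rho$ and $0<B_1<B_2$,

$$U(z+\rho B_2^{1/\beta})-U(z+\rho B_1^{1/\beta})\le\varepsilon(B_2-B_1)\max(1-Az,1/A).\tag{6.7}$$

Indeed, for $0<r\le C\rho$ we have $U'(z+r)\le U'(r)(1+z/(C\rho))^{\beta-1}$. The last factor is convex and decreasing in $z$, equals $1$ at $0$, and tends to $0$ with $\rho$ for each $z>0$. So it is at most $\max(1-Az,1/A)$ for small $\rho$. Integration in $r$ gives (6.7).

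Let $\Xi$ be a smooth positive function with $\Xi(r)\ge r$ on $\mathbb R$ and $\Xi(r)=r$ for $r\ge\theta$. Put

$$B=\Xi\big(-g-q(0,s)\big),\qquad\overline W=U(z+\rho B^{1/\beta})+\varepsilon(v+q).$$

On $\partial\Omega$ we have $\overline W=\varepsilon(B+g+q(0,s))\ge0$, with equality where $g\le-2\theta$. At $s=0$ we have $B=1-2c_\theta$, and (6.7) gives

$$w_0-\overline W\le\varepsilon c_\theta\big[\max(2-4z,1)-1-e^{-z}\big]\le0.$$

By (6.6) and (A), $w\le\overline W$ for $s\le S$.

For later times, we use $W_*=U(z+4^{-1/\beta}\rho)-\varepsilon/4$. It vanishes on $\partial\Omega$, and it is a stationary supersolution by (3.4).

At $s=S$, the function $V=v+q$ satisfies $V\le-1/2$. Thus $B=-V(0,x,S)\geq1/2$ and $V\le\min(-1/2,-B+Cz)$. By (6.7), with $A$ large,

$$\overline W-W_*\le\varepsilon\big[(B-\tfrac14)\max(1-Az,1/A)+V+\tfrac14\big]\le0\quad\text{at }s=S.$$

Hence $w\le W_*$ for $s\ge S$.

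It follows that $w\le C_\rho\delta$ near every point of $M$ where $g<-2\theta$. Lemma 3.1(i) completes the proof of Proposition 6.1. ∎

**Step 5. Conclusion.** For assertion (i), take $g^*=-1+2\chi$, where $\chi$ is a cut-off function equal to $1$ on $K$ and supported in a sufficiently small neighborhood of $K$. Choose an admissible $g$ with $|g-g^*|\le1/4$, and apply Proposition 6.1 with $\theta=1/8$.

For (ii), let $\{P_1,\dots,P_N\}\subset K$ be $\eta/2$-dense in $K$. Take disjoint closed balls $\mathcal B_i\subset\mathbb R^n\times(0,\infty)$, centered at $P_i$, with radii less than $\eta/2$. Take cut-off functions $\chi_i$ supported in $\mathcal B_i$, with $\chi_i(P_i)=1$. Put

$$g^*=-1+\sum_i(1+\lambda_i)\chi_i,$$

choose $g$ as before, and let $u_0^\lambda$ be the corresponding data. By Proposition 6.1, $\Sigma_\tau(u_0^\lambda)\subset\bigcup_i\mathcal B_i$ for all $\lambda\in I$.

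The set $A_i=\{\lambda\in I;\ \Lambda_\tau(u_0^\lambda)\cap\mathcal B_i\ne\emptyset\}$ is relatively open in $I$. By Proposition 6.1, it contains the face $\{\lambda_i=1\}$ and misses the face $\{\lambda_i=-1\}$. Apply the Poincaré–Miranda theorem to the functions $\operatorname{dist}(\lambda,I\setminus A_i)-\operatorname{dist}(\lambda,A_i)$. It gives a point $\lambda$ which lies in $\overline{A_i}\setminus A_i$ for every $i$. In particular $\mathcal L(u_0^\lambda)=\emptyset$.

If $\Sigma_\tau(u_0^\lambda)$ missed some $\mathcal B_i$, then Lemma 3.1(i) and compactness would give $\lambda\notin\overline{A_i}$. So it meets each $\mathcal B_i$, and (ii) follows. ∎

## 7. Proof of Theorem 4

From now on $\partial\Omega$ is of class $C^\infty$, and we keep the notation of Section 6. Proposition 6.1 gives no information near $\{g=0\}$. There we use the following monotonicity property. For $y\in\partial\Omega$, write

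$$\hat w(y,s,\lambda;r)=w(y+r\nu(y),s,\lambda).$$

**Proposition 7.1.** *Let $g$ be admissible and $\kappa\in(0,1)$. For each small $\rho$ there is $r_\rho>0$ with the following property. If $\gamma:[0,\ell]\to\partial\Omega\times[\kappa,S]\times I$ is a $C^1$ curve with $|\gamma'|\le1$ and $(g\circ\gamma)'\ge\kappa$, then*
$$\hat w(\gamma(\ell);r)\ge e^{\varepsilon\ell}\,\hat w(\gamma(0);r),\qquad0\le r\le r_\rho .$$

We prove this in Steps 1–5. In these steps, $w$ denotes the classical solution of the truncated equation

$$w_s-\rho^2\Delta w=F_j(\rho\nabla w),$$

with datum (6.3) and zero boundary values. Since $F_j(m\xi)=m^pF_{j/m}(\xi)$, these are rescalings of the truncated problems of Section 3. We work on $[0,S]$. The level $j$ is taken large after all other quantities are fixed, and constants do not depend on $\rho$ or $j$.

Put

$$\xi=\rho\nabla w,\qquad F=F_j(\xi),\qquad b=\nabla F_j(\xi),\qquad L=\partial_s-\rho^2\Delta-\rho\,b\cdot\nabla .$$

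The vector $b$ is parallel to $\xi$, and

$$2F\le b\cdot\xi=|b||\xi|\le pF,\qquad|\xi|^2\le1+F,\qquad|b|\le p(1+F).\tag{7.1}$$

In particular $Lw\le-F$.

By standard parabolic theory, the first derivatives of $w$ in $(x,s,\lambda)$ belong to $C^{2,1}(Q)$ and are annihilated by $L$. They are continuous on $\overline\Omega\times[0,S]$, except possibly $w_s$ on $\partial\Omega\times\{0\}$.

**Step 1. Supersolutions for $L$.** By (6.2), the composite function $v(z(x),x,0)$ satisfies $\rho\nabla v=O(\min(z+\rho,1))$ and $\rho^2\Delta v=O(1)$. Together with (6.5) and $\rho U'(\rho)=\beta\varepsilon$, this gives

$$\big|\rho^2\Delta w_0+|\rho\nabla w_0|^p\big|\le C\varepsilon.$$

Comparing $w$ with $w_0\pm C\varepsilon s$, and then with its own time translates, we obtain

$$|w_s|\le C\varepsilon,\qquad|w-U(z)|\le C_0\varepsilon.\tag{7.2}$$

For $\xi_0\in\mathbb R^n$, let $b_0=\nabla F_j(\xi_0)$ and

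$$D=F_j(\xi_0)-F-b\cdot(\xi_0-\xi)\ge0 .$$

Suppose that $|\xi_0|\le1$ and $j\ge2p$. If $|\xi|\ge2p$, then (7.1) gives $D\ge F-|b|\ge F/2$ and $|b-b_0|\le F$. On $\{|\xi|\le2p\}$, the function $F_j=|\cdot|^p$ is strictly convex, and we use compactness. Thus, for every $\theta>0$,

$$F\le2D+C,\qquad|b-b_0|\le\theta+C_\theta D.\tag{7.3}$$

By scaling, if $m=\max(1,|\xi_0|)$ and $j\ge2pm$, then

$$|b-b_0|\le\theta m^{p-1}+C_\theta D.\tag{7.4}$$

For $0<a\le1$, define $\Psi_a=U(z+a)-w+C_0\varepsilon$, and take $\xi_0=U'(z+a)\nabla d$. By (3.4) and (7.2),

$$L\Psi_a\ge D,\qquad0\le\Psi_a-\big(U(z+a)-U(z)\big)\le2C_0\varepsilon.\tag{7.5}$$

Since $U'(1)\le1$, it follows from (7.3) that $\Psi=2\Psi_1+Cs$, with $C$ large, satisfies

$$0\le\Psi\le C',\qquad L\Psi\ge1+F.\tag{7.6}$$

**Step 2. A Bernstein estimate for tangential derivatives.** Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,r_1]$ and $\chi=0$ on $[2r_1,\infty)$. Put

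$$P=\mathrm{Id}-\chi(\delta)\,\nu\otimes\nu,\qquad A=P^2,\qquad T=|P\nabla w|^2,\qquad\mathcal H=\rho^2|PD^2w|^2 .$$

Since $L(\nabla w)=0$,

$$LT=-2\mathcal H-4\rho^2\sum_l(\partial_lA)\nabla w\cdot\nabla w_l-\rho^2(\Delta A)\nabla w\cdot\nabla w-2\rho\sum_lb_l\,(\partial_lP)\nabla w\cdot P\nabla w .$$

By (7.1), the last two terms are $O(|\xi|^2)$ and $O(F\sqrt T)$ respectively. The first sum equals

$$\sum_l(\partial_lP)\nabla w\cdot P\nabla w_l+P\nabla w\cdot\sum_l(\partial_lP)\nabla w_l,$$

and

$$\sum_l(\partial_lP)\nabla w_l=-\chi'w_{\nu\nu}\,\nu-\chi\big[D^2\delta\,D^2w\,\nu+\operatorname{tr}(D^2\delta\,D^2w)\,\nu\big].$$

We have $D^2\delta=D^2\delta\,P$ and $(P\nabla w\cdot\nu)w_{\nu\nu}=w_\nu\,(PD^2w\,\nu\cdot\nu)$. The first sum is therefore $O(|\nabla w||PD^2w|)$. By Young's inequality,

$$LT\le-\mathcal H+C(1+F)(1+\sqrt T).$$

Now $T=0$ on $\partial\Omega$. Also $T\le C$ at $s=0$, because $P\nabla d=0$. With $\overline T=\sup T<\infty$, the maximum principle and (7.6) give $\overline T\le C(1+\overline T^{1/2})$. Hence

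$$T\le C,\qquad LT\le-\mathcal H+C(1+F).\tag{7.7}$$

**Step 3. Commutators.** Consider operators

$$Z=Y(x)\cdot\nabla_x+c\,\partial_s+\mu\cdot\nabla_\lambda,$$

where $c$ and $\mu$ are constant, $Y\cdot\nu=0$ on $\{\delta\le2r_1\}$, and $\|Y\|_{C^2}+|c|+|\mu|$ is bounded by a fixed constant. Then

$$L(Zw)=-2\rho^2\operatorname{tr}(DY\,D^2w)-\rho^2\Delta Y\cdot\nabla w-\rho\,(DY\,b)\cdot\nabla w .$$

Differentiating $Y\cdot\nu=0$ along $\nu$ gives $DY\nu\cdot\nu=0$ on $\{\delta\le2r_1\}$. Elsewhere $P=\mathrm{Id}$. Since $b$ is parallel to $\nabla w$, we deduce

$$|L(Zw)|\le C\rho\big(\sqrt{\mathcal H}+|\xi|+|b|\sqrt T\big)\le C_1\rho\,(\mathcal H+1+F).$$

Set $R=\varepsilon^{-1}(Zw-C_1\rho T)$. By (7.7),

$$LR\ge-o(1)(1+F),\qquad R=0\text{ on }\partial\Omega\times(0,S],\qquad\liminf_{s\to0}\ \inf_\Omega R\ge-C.\tag{7.8}$$

The last property follows from (7.2), (6.3) and $Y\cdot\nabla d=0$.

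Let $V=Zv$, where $Z$ acts on the variables $(x,s,\lambda)$ of $v$. For each fixed $a>0$,

$$R=V(z,x,0)+o(1)\quad\text{on }\{z\ge a,\ s=0\}.\tag{7.9}$$

For the derivatives in $x$ and $\lambda$, this is read off (6.3). For $w_s$, it follows from (6.4), applied to $U(z+\rho)+\varepsilon v$ at $s=0$.

**Step 4. The derivative on an inner surface.** We claim that, for each $z_0\in(0,1)$ and all small $\rho$,

$$R\ge Zg-Cz_0\quad\text{on }\{z=z_0\}\times[0,S],\tag{7.10}$$

where $C$ does not depend on $z_0$.

Let $0<a\le z_0$ and $\zeta=z+a$, and put $\tilde V=V(\zeta,x,s)$. By (6.2), (3.3) and (7.1),

$$L\tilde V=V_z(\zeta,x,s)\Big(\frac k\zeta-b\cdot\nabla d\Big)+o(1)(1+F).$$

With $\xi_0=U'(\zeta)\nabla d$, we have $b_0\cdot\nabla d=k|\nabla d|^p/\zeta=k/\zeta+O(\rho)$. Also

$$|V_z|\,m^{p-1}\le C\min(\zeta,1)\max(1,1/\zeta)\le C.$$

So (7.4), with $\theta=z_0$, and (7.5) yield

$$|L\tilde V|\le Cz_0+C(z_0)\,L\Psi_a+o(1)(1+F),$$

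where $C(z_0)$ does not depend on $a$.

Fix $a$ so small that $C(z_0)U(a)\le1$ and $aU'(z_0)\le z_0U(a)$. Define

$$\mathcal E=R-\tilde V+C_2\frac{\Psi_a}{U(a)}+C_2z_0(1+\Psi).$$

Take $C_2$ large, independently of $z_0$ and $a$, and then $\rho$ small. By (7.6) and (7.8), $L\mathcal E\ge0$.

We check the parabolic boundary. Where $z\le a$, (7.5) gives $\Psi_a\ge(2^\beta-1)U(a)$, so $\liminf\mathcal E\ge0$ there by (7.8). Where $z\ge a$ and $s=0$, we have $\mathcal E\ge0$ by (7.9). Hence $\mathcal E\ge0$ everywhere.

On $\{z=z_0\}$ we have $\Psi_a/U(a)\le z_0+o(1)$ and $\tilde V\ge Zg-Cz_0$. This proves (7.10).

**Step 5. Monotonicity up to the boundary.** Let $(y_0,s_0,\lambda)\in\partial\Omega\times[\kappa,S]\times I$. Let $e=(e',c,\mu)$ be a tangent vector at this point, with $|e|\le1$ and $\partial_eg\ge\kappa$.

Let $\Pi_y$ be the orthogonal projection on the tangent space of $\partial\Omega$ at $y$. Define $Z$ with the above $c$ and $\mu$, and with

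$$Y(y+r\nu(y))=(\mathrm{Id}+rD\nu(y))\,\Pi_ye',\qquad0\le r\le2r_1,$$

extended by a fixed cut-off. On the normal segment above $(y_0,s_0)$, we then have $Zw=\partial_e\hat w(\,\cdot\,;r)$.

Let $\pi$ be the nearest point projection on $\partial\Omega$. In the layer $\{0<z<z_0\}$, whose width is $O(\rho)$, put

$$\psi=K_1\big(|\pi(x)-y_0|^2+(s-s_0)^2\big),\qquad\mathcal J=R-w+\psi-K_2z^2 .$$

Choose $K_1$, depending on $\kappa$ and $g$, so that $Zg+\psi\ge\kappa/2$ in the layer for small $\rho$. We also require that $K_1\kappa^2\ge C+1$, with $C$ as in (7.8). Then $L\psi\ge-C_3-o(1)|b|$ for some $C_3$. Set $K_2=C_3+1$.

Since

$$L(-z^2)=2|\nabla d|^2+2\rho z\Delta d+2z\,b\cdot\nabla d\ge1-2pz_0(1+F),$$

we find

$$L\mathcal J\ge\big(1-2pK_2z_0-o(1)\big)(1+F).$$

On $\{z=z_0\}$, (7.10) and (7.2) give

$$\mathcal J\ge\kappa/2-Cz_0-U(z_0)-K_2z_0^2-o(1).$$

Take $z_0$ small and then $\rho$ small. Both right-hand sides are then nonnegative, and $w+K_2z^2\le1$ in the layer. On $\partial\Omega$ we have $\mathcal J=\psi\ge0$. As $s\to0$, we have $\liminf\mathcal J\ge K_1\kappa^2-C-1\ge0$. Therefore $\mathcal J\ge0$ in the layer.

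Evaluating where $\psi=0$, we get

$$\partial_e\hat w\ge\varepsilon\hat w\quad\text{at }(y_0,s_0,\lambda;r),\qquad0<r\le r_\rho:=\rho z_0 .$$

All choices were uniform in the point and in $e$. We integrate along $\gamma$, let $j\to\infty$, and recover $r=0$ by continuity. Proposition 7.1 is proved. ∎

**Step 6. The free boundary.** Let $\Gamma=\partial G$. Use normal coordinates $(m,\sigma)\in\Gamma\times[-\sigma_0,\sigma_0]$ in a tube around $\Gamma$ in $M$, with $\sigma>0$ in $G$. Take $\sigma_0<1$ so small that the tube misses $E\setminus\Gamma$.

Write $E\cap\Gamma=\{m_1,\dots,m_N\}$. Choose $f_i\in C^\infty(\Gamma)$ equal to $1$ at $m_i$ and to $0$ at the other points $m_l$. For small $\theta>0$, set

$$h=\sigma-\theta\sum_i\lambda_if_i(m).$$

There is a function $g^*$ as in (6.1) with the following properties on $M$. It equals $h$ in the tube, it is at least $\sigma_0/2$ on the rest of $G$, and it is at most $-\sigma_0/2$ on the rest of $M$.

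We use $(m,\lambda,h)$ as coordinates on the part of $M\times I$ where $|g^*|\le2\theta$. Consider the curves in this region along which

$$h'=1,\qquad|(m,\lambda)'|\le1/\theta.\tag{7.11}$$

Their speed in $M\times I$ is at most $C_4/\theta$, for some $C_4\ge1$. Choose an admissible $g$ with $\|g-g^*\|_{C^1}\le\theta/(4C_4)$. Then $g$ increases at rate at least $1/2$ along these curves. After reparametrization, Proposition 7.1 applies to all of them, with a common small $\kappa$ and with $S$ large. Fix any sufficiently small $\rho$.

Let

$$\mathcal A=\{(y,s,\lambda)\in M\times I;\ w(y,s,\lambda)>0\}.$$

This set is open. By Proposition 6.1, applied with $\theta/4$, it contains $\{g^*\ge\theta\}$, and all points with $g^*\le-\theta$ are regular. By Proposition 7.1, a curve satisfying (7.11) which starts in $\mathcal A$ stays in $\mathcal A$.

Using first the curves with $(m,\lambda)$ constant, we see that in the tube

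$$\mathcal A=\{h>h_0(m,\lambda)\},\qquad|h_0|\le\theta.\tag{7.12}$$

Using the other curves, we see that $h_0$ is $\theta$-Lipschitz for the path distance on $\Gamma\times I$.

Next we show that every point with $-\theta\le h<h_0(m,\lambda)$ is regular. Fix $h_1\in(h,h_0(m,\lambda))$. Since $h_0$ is continuous, the solution vanishes on $M$ near the point $(m,h_1)$. By Lemma 3.1(ii), $\limsup u/U(\delta)\le1$ at that point. Apply Proposition 7.1 to the curves with $(m,\lambda)$ constant and duration $h_1-h$. It gives $\limsup u/U(\delta)<1$ at the point $(m,h)$, which is therefore regular by Lemma 3.1(i). Thus $\Sigma_\tau(u_0^\lambda)=\overline{\Lambda_\tau(u_0^\lambda)}$ for every $\lambda$.

**Step 7. Choice of $\lambda$.** The map $\lambda\mapsto(-h_0(m_i,\lambda)/\theta)_{1\le i\le N}$ is continuous from $I$ to $I$. By Brouwer's theorem it has a fixed point $\lambda$. For this $\lambda$, put

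$$f=\theta\sum_i\lambda_if_i+h_0(\cdot,\lambda).$$

Then $f(m_i)=0$ for all $i$, and $\|f\|_{W^{1,\infty}(\Gamma)}\le C\theta$ with $C$ independent of $\theta$. The set $\Lambda_\tau(u_0^\lambda)$ equals $\{\sigma>f(m)\}$ in the tube and coincides with $G$ outside.

Fix $\chi\in C_c^\infty(-\sigma_0,\sigma_0)$ with $\chi(0)=1$. Define $\Phi(m,\sigma)=(m,\sigma+\chi(\sigma)f(m))$ in the tube, and $\Phi=\mathrm{id}$ elsewhere. If $\theta$ was chosen small enough, $\Phi$ is an $\eta$-deformation with all the required properties. ∎

## 8. Proof of Theorem 5

(i) We produce each set $\omega_i$ during its own time interval. Apply the geometric construction of Step 6 of Section 7 to the manifold $M'=\partial\Omega\times\{1,\dots,l\}$, the set $\bigcup_i\omega_i\times\{i\}$ and the finite set $E\times\{1,\dots,l\}$. It gives coordinates $(m,\lambda,h)$ and a function $\bar g(y,i,\lambda)$, affine in $\lambda$. This function equals $h$ in the tube and satisfies the same sign conditions outside.

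Let $\chi\in C_c^\infty(-\frac12,\frac12)$, with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. With $K=16\sup|1+\bar g|$, put

$$g^*(y,s,\lambda)=-1+\sum_i\chi(s-i)\big[1+\bar g(y,i,\lambda)-K(s-i)^2\big].$$

Then $g^*=\bar g(y,i,\lambda)-K(s-i)^2$ for $|s-i|\le1/4$, and $g^*\le-1$ at all other times. Extend $g^*$ smoothly in $x$, and choose $g$ and $\rho$ as in Step 6. By Proposition 6.1, no loss occurs outside these $l$ time intervals.

Consider

$$\mathcal A'=\{(y,i,\lambda)\in M'\times I;\ w(y,s,\lambda)>0\text{ for some }s\text{ with }|s-i|\le1/4\}.$$

This set is open. It contains $\{\bar g\ge\theta\}$ and misses $\{\bar g\le-\theta\}$. It is invariant along the curves (7.11), by Proposition 7.1 applied with $s$ frozen.

These are the only properties used in the proof of (7.12), of the Lipschitz bound for $h_0$, and in Step 7. We thus obtain $\lambda\in I$ and $\eta$-deformations $\Phi_i$ fixing each point of $E$, such that

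$$\{y;\ (y,i,\lambda)\in\mathcal A'\}=\Phi_i(\omega_i),\qquad i=1,\dots,l.$$

The union of these sets is $\mathcal L(u_0^\lambda)$.

(ii) Let $n=2$ and let $\omega$ have finitely many components. Then $\omega$ is a finite union of open arcs $\omega_i$, possibly overlapping, each with two distinct endpoints. Let $E$ consist of the endpoints and of one interior point of each arc. A homeomorphism of $\partial\Omega$ fixing each point of $E$ maps each $\omega_i$ onto itself. So (i) gives $\mathcal L(u_0)=\omega$.

Finally, let $E=\partial\Omega\setminus\omega$ be finite. If $E=\emptyset$, apply (i) with $\omega_1=\partial\Omega$. Otherwise, take disjoint charts of $\partial\Omega$ centered at the points of $E$. In each chart, consider the $2(n-1)$ open balls $B_R(\pm Re_m)$, with $R$ small. Let $\omega_1,\dots,\omega_l$ consist of all these balls, together with the complement in $\partial\Omega$ of the union of the closed coordinate balls $\overline B_{R'}(0)$.

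If $R'/R$ is small, there is $c>0$ such that each $y\in\omega$ satisfies

$$\operatorname{dist}(y,\partial\Omega\setminus\omega_i)\ge c\operatorname{dist}(y,E)\quad\text{for some }i.$$

Apply (i) with $\eta<\min(1,c)/2$. Since $\Phi_i$ fixes each point of $E$, we have $|\Phi_i^{-1}(y)-y|\le2\eta\operatorname{dist}(y,E)$. Hence $y\in\Phi_i(\omega_i)$ for the above $i$. No point of $E$ belongs to any $\omega_i$, so none belongs to any $\Phi_i(\omega_i)$. Therefore $\mathcal L(u_0)=\omega$. ∎
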